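\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{defi}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\var}[1]{\mathrm{var}\left[#1\right]}
\newcommand{\expec}[1]{\left\langle #1 \right\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

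\title[A short proof of the optimal variance estimate]
{A short proof of the optimal variance estimate for the corrector equation in stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small
\noindent{\bf Abstract.}
We give a short proof of the variance estimate of Gloria and Otto for the energy density of the corrector. The setting is theirs: dimensions $d\ge2$, measurable and possibly non-symmetric coefficients, and a spectral gap estimate formulated with oscillations. The only elliptic tools are the energy estimate and hole filling, and the spectral gap is only used to bound variances. The estimate comes out for general averaging functions and without logarithm in dimension two. The optimal bound on the systematic error and the existence of a stationary corrector for $d>2$ follow within a page.
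\end{minipage}
\end{center}

\bigskip

\section{Introduction}

\noindent We study the fluctuations of the corrector of a linear elliptic operator $-\nabla\cdot A\nabla$ on $\R^d$ whose coefficient field $A$ is random, stationary, and uniformly elliptic. By the work of Kozlov \cite{K} and of Papanicolaou and Varadhan \cite{PV}, if the law of $A$ is ergodic, this operator behaves on large scales like $-\nabla\cdot A_\ho\nabla$, where
$$
\xi'\cdot A_\ho\xi\,=\,\expec{(\xi'+\nabla\phi')\cdot A(\xi+\nabla\phi)}.
$$
The corrector gradient $\nabla\phi$ is the limit as $T\uparrow\infty$ of $\nabla\phi_T$, where the modified corrector $\phi_T$ is the stationary solution of
\begin{equation}\label{eq:corr}
T^{-1}\phi_T-\nabla\cdot A(\xi+\nabla\phi_T)\,=\,0.
\end{equation}
Primes refer to the direction $\xi'$ and the transposed field $A^*$. To compute $A_\ho$, one keeps $T$ finite and replaces the expectation by a spatial average on a scale $L$. Under a spectral gap assumption, Gloria and Otto \cite[Theorem~1]{GO} proved that the variance of this average is of order $L^{-d}$, up to a logarithm for $d=2$. They also obtained the optimal bound on the error due to $T<\infty$ \cite[Theorem~2]{GO}. The aim of this article is a simpler proof of these two theorems.

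\medskip
\noindent The spectral gap method goes back to Naddaf and Spencer \cite{NS}, who treated small ellipticity contrast. This restriction was removed for discrete equations in \cite{GO1,GO2}. The continuum proof in \cite{GO} has two parts. The first one bounds high moments of $\nabla\phi_T$. Following \cite{GOper} and the work of Bella and Otto \cite{BO} on the torus, it combines an $L^q$-version of the spectral gap, a compactness argument, and hole filling. The second part controls how a local change of $A$ propagates. It uses Green's functions, the De Giorgi-Nash-Moser theory, Meyers' estimates, and annealed gradient bounds.

Later proofs of corrector estimates replace Green's functions by a dual problem, see for instance \cite{GNO,FN}. The simplest one we know is by Josien and Otto \cite{JO}, for H\"older continuous functions of Gaussian fields. It rests on the $L^q$-spectral gap, an annealed Meyers estimate for the dual problem, and an inequality that bounds the energy of a solution by averages of its gradient. The recent works \cite{CGQ,GQ} on degenerate coefficients follow a similar scheme. The reason for this scheme is that the sensitivity of an average is the product of the corrector gradient and the gradient of the dual solution. Meyers' estimate gives little more than two moments of the second factor, so that very high moments of the first factor are needed.

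\medskip
\noindent We treat the two factors alike, and only need their fourth moments. The proof consists of three observations.
\begin{itemize}
\item[(i)] By Plancherel's identity it is enough to average against plane waves $e^{ik\cdot x}$. All points of space then play the same role, and no uniform decay estimate is needed.
\item[(ii)] For a plane wave, the corrector and the dual solution together form the corrector of a triangular elliptic system of twice the size. This system is stationary up to phases, and its ellipticity is as close as we wish to the original one. Hence the variance of the energy of one such system is bounded by the fourth moment for another.
\item[(iii)] Conversely, hole filling bounds the fourth moment by the variance of the energy, with a small prefactor. After taking the supremum over systems of all sizes, the two inequalities close.
\end{itemize}
In particular we use no Green's function, no $L^p$- or H\"older regularity theory, no $L^q$-spectral gap, and no compactness argument. A single sensitivity estimate yields both the moment bound and the theorem.

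\medskip
\noindent Several ingredients are borrowed. Bounding the variance of the energy by a fourth moment is the idea of \cite{NS}, and the representation of the sensitivity by a dual solution is standard \cite{GNO,JO}. Hole filling is due to Widman \cite{W}, and its use to close a moment estimate is taken from \cite{BO,GO}. Corrector equations twisted by a plane wave were used by Conlon and Naddaf \cite{CN}, and (i) amounts to the periodogram of time series analysis. The final absorption is of the type used in \cite{GG}. What we believe to be new is the combination of (i) with the spectral gap in oscillation form, and the closure (ii)--(iii) over a class of systems that contains its own dual problems.

\bigskip
\noindent Our notation is as follows:
\begin{itemize}
\item $d\ge2$; $B_R(z)$ is the open ball of radius $R$ around $z$, $B_R:=B_R(0)$, $B(z):=B_1(z)$;
\item $\expec{\cdot}$ and $\var{\cdot}$ denote expectation and variance;
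\item $\lesssim$ means $\le$ up to a factor depending only on $d$ and the constants $\lambda,\rho,\ell$ below; $C_T$ denotes a finite constant that may in addition depend on $T$;
\item a bar denotes complex conjugation, $h\cdot h':=\sum_jh_jh_j'$, and $a^*$ and $|a|$ are the Hermitian adjoint and the operator norm of a matrix $a$;
\item integrals without a domain are over $\R^d$, and $\hat\eta(k):=\int e^{-ik\cdot x}\eta(x)dx$.
\end{itemize}

\section{Main results}

\subsection{General framework}\label{sec:frame}

We work in the setting of \cite{GO}. Fix $\lambda\in(0,1]$, and let $\Omega_0$ be the set of real $d\times d$ matrices $A_0$ with $|A_0|\le1$ and $\xi\cdot A_0\xi\ge\lambda|\xi|^2$ for all $\xi\in\R^d$. Let $\Omega$ be the set of measurable fields $A:\R^d\to\Omega_0$, with the $\sigma$-algebra $\calF$ generated by the integrals of $A$ against test functions. A \emph{stationary ensemble} is a stochastically continuous probability measure on $(\Omega,\calF)$ that is invariant under the shifts $\tau_yA:=A(\cdot+y)$.

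A \emph{stationary field} is a measurable map $A\mapsto X(\cdot;A)\in L^1_\loc(\R^d)$ such that $X(\cdot+y;A)=X(\cdot;\tau_yA)$. If $\langle\int_{B_1}|X|\rangle<\infty$, then $\langle\int\eta X\rangle=\expec{X}\int\eta$ for a constant $\expec{X}$. We identify a random variable $\zeta$ with the stationary field $\zeta(\tau_xA)$. The shifts act as a strongly continuous unitary group on $L^2(\Omega)$, with generator $\nabla$ and domain $\calH^1$.

\begin{defi}[spectral gap (SG)]
An ensemble satisfies (SG) if there are $\rho>0$ and $0<\ell<\infty$ such that every random variable $Z$ obeys
$$
\var{Z}\,\le\,\frac1\rho\expec{\int\Big(\underset{A|_{B_\ell(z)}}{\mathrm{osc}}Z\Big)^2dz}.
$$
The oscillation is the supremum minus the infimum of $Z(\tilde A)$ over all $\tilde A\in\Omega$ that agree with $A$ outside $B_\ell(z)$, and the expectation on the RHS is an outer expectation.\qed
\end{defi}

\noindent As observed in \cite{GO}, (SG) implies ergodicity. Indeed, if $\zeta$ is bounded and only depends on $A$ on a bounded set, (SG) shows that the variance of its average over $B_R$ is $O(R^{-d})$, and such $\zeta$ are dense in $L^2(\Omega)$.

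\medskip
\noindent From homogenization theory we only use the qualitative construction of correctors \cite[Theorem~2 and its proof]{PV}, which we now recall. Let $\xi,\xi'\in\R^d$ be unit vectors. For $T>0$ there is a unique $\phi_T\in\calH^1$ such that
\begin{equation}\label{eq:weak}
\expec{T^{-1}\zeta\phi_T+\nabla\zeta\cdot A(\xi+\nabla\phi_T)}\,=\,0\quad\text{for all }\zeta\in\calH^1.
\end{equation}
It satisfies $\expec{\phi_T}=0$ and $\expec{T^{-1}\phi_T^2+|\nabla\phi_T|^2}\lesssim1$, and it solves \eqref{eq:corr} on $\R^d$ almost surely. For an ergodic ensemble, $\nabla\phi_T$ converges weakly in $L^2(\Omega)$ as $T\uparrow\infty$ to the unique stationary, centered, square-integrable gradient field $\nabla\phi$ with $\nabla\cdot A(\xi+\nabla\phi)=0$. We define $\phi_T'$ and $\nabla\phi'$ in the same way from $A^*$ and $\xi'$.

\subsection{Statement of the main results}

From now on $\expec{\cdot}$ is a stationary ensemble that satisfies (SG). The main result concerns the energy density
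$$
e_T\,:=\,T^{-1}\phi_T'\phi_T+(\xi'+\nabla\phi_T')\cdot A(\xi+\nabla\phi_T).
$$

\begin{theo}\label{th:1}
For all $T>0$ and all bounded measurable $\eta:\R^d\to\R$ with compact support,
\begin{equation}\label{eq:th1}
\var{\int\eta\,e_T}\,\lesssim\,\int\eta^2.
\end{equation}
In particular, let $L>0$, let $\eta_L$ be a smooth averaging function supported in $B_L$ with $\sup|\nabla\eta_L|\lesssim L^{-d-1}$, and set $\xi'\cdot A_{T,L}\xi:=\int\eta_Le_T$. Then for all $d\ge2$,
\begin{equation}\label{eq:th1L}
\var{\xi'\cdot A_{T,L}\xi}\,\lesssim\,L^{-d}.
\end{equation}
Both estimates remain true if the term $T^{-1}\phi_T'\phi_T$ is dropped from $e_T$, and also if $e_T$ is replaced by $(\xi'+\nabla\phi')\cdot A(\xi+\nabla\phi)$.\qed
\end{theo}

\noindent This contains \cite[Theorem~1]{GO}, where \eqref{eq:th1L} has the additional factor $\ln(2+\sqrt T/L)$ for $d=2$. The same argument gives a fourth moment bound and controls averages of the modified corrector itself.

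\begin{prop}\label{prop:1}
For all $T$ and $\eta$ as in Theorem~\ref{th:1},
\begin{gather}
\expec{\Big(\int_{B_1}T^{-1}\phi_T^2+|\nabla\phi_T|^2\Big)^2}\,\lesssim\,1,\label{eq:fourth}\\
T^{-1}\var{\int\eta\,\phi_T}+\sum_{j=1}^d\var{\int\eta\,\partial_j\phi_T}\,\lesssim\,\int\eta^2.\label{eq:linear}
\end{gather}
\qed
\end{prop}

\noindent We neither need nor reprove the bounds on moments of every order in \cite[Proposition~1]{GO}. Estimate \eqref{eq:linear} is enough to recover \cite[Corollary~1, Theorem~2, and Proposition~2]{GO}, which we state next.

\begin{corollary}\label{cor:1}
For $T\ge2$ we have $\expec{\phi_T^2}\lesssim\ln T$ if $d=2$, and $\expec{\phi_T^2}\lesssim1$ if $d>2$. For $d>2$ there is exactly one $\phi\in\calH^1$ with $\expec{\phi}=0$ and $\nabla\cdot A(\xi+\nabla\phi)=0$ almost surely, and it satisfies $\expec{\phi^2+|\nabla\phi|^2}\lesssim1$.\qed
\end{corollary}

\begin{theo}\label{th:2}
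Set $\xi'\cdot A_T\xi:=\expec{(\xi'+\nabla\phi_T')\cdot A(\xi+\nabla\phi_T)}$. Then for all $T\ge2$,
\begin{equation}\label{eq:th2}
|A_T-A_\ho|+\expec{|\nabla\phi_T-\nabla\phi|^2}\,\lesssim\,r_d(T)\,:=\,
\left\{\begin{array}{ll}
d=2:&T^{-1},\\
d=3:&T^{-\frac32},\\
d=4:&T^{-2}\ln T,\\
d>4:&T^{-2}.
\end{array}\right.
\end{equation}
\qed
\end{theo}

\subsection{Structure of the proofs and statement of the auxiliary results}

Replacing $A$ by $A(\ell\,\cdot)$ and $T$ by $T/\ell^2$, we may assume $\ell=1$ when proving Theorem~\ref{th:1} and Proposition~\ref{prop:1}. We fix $T>0$ and set $\gamma:=\lambda/(16\sqrt T)$.

We shall work with complex systems of $N$ equations. It is essential that \emph{no constant depends on $N$}, including the constants $C_T$. Let $H_N:=(\C^{1+d})^N$ with its Euclidean norm. For $u:\R^d\to\C^N$ we put
$$
\nabla_Tu\,:=\,(T^{-\frac12}u_n,\nabla u_n)_{n=1,\dots,N}\,:\,\R^d\to H_N.
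$$
For $G\in L^2_\loc(\R^d,H_N)$ we write $\nabla_T^*G=0$ if
\begin{equation}\label{eq:test}
\int\overline{\nabla_T\zeta}\cdot G\,=\,0
\end{equation}
for all compactly supported $\zeta\in H^1(\R^d,\C^N)$. Since $|\zeta|\le\sqrt T|\nabla_T\zeta|$, a cut-off argument extends \eqref{eq:test} to every $\zeta\in H^1_\loc$ for which $|\nabla_T\zeta||G|$ is integrable. In this notation, \eqref{eq:corr} reads $\nabla_T^*\,\diag(1,A)\big((0,\xi)+\nabla_T\phi_T\big)=0$.

\medskip
\noindent The next two lemmas are classical, and they are all the elliptic theory we need. Their proofs are in the appendix. In both, $a$ is a measurable field of linear maps on $H_N$ such that
\begin{equation}\label{eq:ell}
\re\bar h\cdot ah\,\ge\,\tfrac\lambda2|h|^2\quad\text{for all }h\in H_N,\qquad|a|\,\le\,2.
\end{equation}

\begin{lemma}[energy estimate]\label{lem:energy}
If $e^{-\gamma|x|}g\in L^2(\R^d,H_N)$, there is a unique $u\in H^1_\loc$ with $e^{-\gamma|x|}\nabla_Tu\in L^2$ and $\nabla_T^*(a\nabla_Tu+g)=0$. For every locally Lipschitz weight $\omega>0$ with $|\nabla\omega|\le\gamma\omega$, it satisfies
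\begin{equation}\label{eq:energy}
\int\omega^2|\nabla_Tu|^2\,\lesssim\,\int\omega^2|g|^2.
\end{equation}
\qed
\end{lemma}

\begin{lemma}[hole filling]\label{lem:hole}
There is $\alpha=\alpha(d,\lambda)>0$ with the following property. Let $u\in H^1_\loc$, let $\Xi\in H_N$ with $|\Xi|\le2$, and assume that $F=\Xi+\nabla_Tu$ solves $\nabla_T^*aF=0$. Then for all $z\in\R^d$ and $R\ge1$,
$$
\int_{B(z)}|F|^2\,\lesssim\,R^{-\alpha}\int_{B_R(z)}|F|^2+R^d.
$$
\qed
\end{lemma}

\noindent We now introduce the class of systems over which the estimates will be closed.

\begin{defi}[twisted systems]\label{def:twist}
Let $0<\mu\le\frac\lambda2$. A \emph{twisted system with margin $\mu$} is given by an integer $N\ge1$ and the following data:
\begin{itemize}
\item wave vectors $p_1,\dots,p_N\in\R^d$, which define unitary maps on $H_N$ by
$$U(x)(h_1,\dots,h_N)\,:=\,(e^{ip_1\cdot x}h_1,\dots,e^{ip_N\cdot x}h_N);$$
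\item a vector $\Xi\in H_N$ with $|\Xi|\le2$ and $U(x)\Xi=\Xi$ for all $x\in\R^d$;
\item a continuous function $a_0$ from $\Omega_0$ to the linear maps on $H_N$, with
$$
\re\bar h\cdot a_0h\,\ge\,(\tfrac\lambda2+\mu)|h|^2\quad\text{for all }h\in H_N,\qquad|a_0|\,\le\,2-\mu.
$$
\end{itemize}
For every $A\in\Omega$ we set $a(x):=U(x)a_0(A(x))U(x)^{-1}$, and we let $u$ be the solution of Lemma~\ref{lem:energy} for $g=a\Xi$. The \emph{field} and the \emph{local energy} of the system are
$$
F\,:=\,\Xi+\nabla_Tu\quad(\text{so that }\nabla_T^*aF=0),\qquad W(z)\,:=\,\int_{B(z)}|F|^2.
$$
An \emph{observable} is a function $X=\bar F\cdot bF$, where $b(x):=U(x)b_0(A(x))U(x)^{-1}$ and $b_0$ is a continuous function from $\Omega_0$ to the Hermitian maps on $H_N$ with $|b_0|\le1$.\qed
\end{defi}

\noindent Observables are real, and $|F|^2$ is one of them. The field $F$ is only stationary up to the phases $U$, but these cancel in observables. The following properties are checked in the appendix.

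\begin{lemma}\label{lem:basic}
Every observable of a twisted system is a stationary field, and
\begin{equation}\label{eq:basic}
\expec{|F|^2}\,\lesssim\,1,\qquad W(z)\,\le\,C_T\quad\text{for all }z\in\R^d,\ A\in\Omega.
\end{equation}
\qed
\end{lemma}

\noindent All the main results are consequences of the next proposition.

\begin{prop}\label{prop:2}
Let $\beta:=2d/\alpha$. For every twisted system with margin $\mu$, every observable $X$, and every $\eta$ as in Theorem~\ref{th:1},
$$
\expec{W^2}\,\lesssim\,\mu^{-\beta},\qquad\var{\int\eta X}\,\lesssim\,\mu^{-\beta-2}\int\eta^2.
$$
\qed
\end{prop}

\noindent Its proof uses two more lemmas, which correspond to (i) and (ii) in the introduction. In both, $z\in\R^d$ is arbitrary and $A,\tilde A\in\Omega$ are arbitrary fields that agree outside $B(z)$. Quantities with a tilde are evaluated at $\tilde A$, and the others at $A$.

\begin{lemma}[(SG) for plane waves]\label{lem:SG}
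Let $X$ be a real stationary field with $\sup_\Omega\int_{B_1}|X|<\infty$. Assume that there are constants $\e>0$, $C_0<\infty$ and random variables $(Y_k)_{k\in\R^d}$ such that for all $k,z,A,\tilde A$,
$$
\int e^{\e|x-z|}|\tilde X-X|\,dx\,\le\,C_0,\qquad\Big|\int e^{ik\cdot x}(\tilde X-X)\,dx\Big|\,\le\,Y_k(\tau_zA).
$$
Then for every $\eta$ as in Theorem~\ref{th:1},
$$
\var{\int\eta X}\,\le\,\frac{16}{\rho}\,\sup_{k\in\R^d}\expec{Y_k^2}\int\eta^2.
$$
\qed
\end{lemma}

\noindent The constants $\e$ and $C_0$ do not appear in the conclusion, so they may depend on $T$.

\begin{lemma}[sensitivity estimate]\label{lem:sens}
Let $X$ be an observable of a twisted system with margin $\mu$. For each $k\in\R^d$ there is a twisted system with margin $\frac\mu2$, with local energy denoted by $W_k$, such that for all $k,z,A,\tilde A$,
\begin{align}
\int e^{\frac\gamma2|x-z|}|\tilde X-X|\,dx\,&\le\,C_T,\label{eq:tail}\\
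\Big|\int e^{ik\cdot x}(\tilde X-X)\,dx\Big|\,&\lesssim\,\mu^{-1}\big(W_k(z)+W_{-k}(z)\big).\label{eq:sens}
\end{align}
\qed
\end{lemma}

\section{Proofs of the main results}

\subsection{Proof of Proposition~\ref{prop:2}}

For $0<\mu\le\frac\lambda2$, let $M(\mu)$ be the supremum of $\expec{W^2}$ over all twisted systems with margin $\mu$, of any size $N$. By \eqref{eq:basic}, $M(\mu)\le C_T$ for all $\mu$. There are three steps.

\step{1} From the moment to the variance.

\noindent By Lemmas~\ref{lem:basic} and~\ref{lem:sens}, we may apply Lemma~\ref{lem:SG} with $Y_k$ a constant multiple of $\mu^{-1}(W_k(0)+W_{-k}(0))$. Hence every observable of a system with margin $\mu$ satisfies
\begin{equation}\label{eq:var-M}
\var{\int\eta X}\,\lesssim\,\mu^{-2}M(\tfrac\mu2)\int\eta^2.
\end{equation}

\step{2} From the variance to the moment: Proof that for some $1\le C_1\lesssim1$ and all $R\ge1$,
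\begin{equation}\label{eq:M-M}
M(\mu)\,\le\,C_1\big(R^{-\alpha}\mu^{-2}M(\tfrac\mu2)+R^d\big).
\end{equation}
Consider a system with margin $\mu$ and set $E:=\int_{B_{2R}}|F|^2$. Lemma~\ref{lem:hole} and Fubini's theorem give
$$
\sup_{B_R}W\,\lesssim\,R^{-\alpha}E+R^d,\qquad\int_{B_R}W\,\lesssim\,E.
$$
We multiply these bounds and take the expectation. Since $W$ is stationary and $\expec{E}\lesssim R^d$ by \eqref{eq:basic},
$$
|B_R|\expec{W^2}\,=\,\expec{\int_{B_R}W^2}\,\lesssim\,R^{-\alpha}\expec{E^2}+R^d\expec{E}\,\lesssim\,R^{-\alpha}\var{E}+R^{2d}.
$$
By \eqref{eq:var-M} for $X=|F|^2$ and $\eta=\one_{B_{2R}}$, we have $\var{E}\lesssim R^d\mu^{-2}M(\frac\mu2)$. This proves \eqref{eq:M-M}.

\step{3} Absorption.

\noindent We choose $R:=(2^{\beta+1}C_1\mu^{-2})^{1/\alpha}\ge1$. Then $R^d\lesssim\mu^{-\beta}$, and \eqref{eq:M-M} becomes
$$
\mu^\beta M(\mu)\,\le\,\tfrac12\,(\tfrac\mu2)^\beta M(\tfrac\mu2)+C_2
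$$
with $C_2\lesssim1$. Hence $K:=\sup_{0<\mu\le\lambda/2}\mu^\beta M(\mu)$ satisfies $K\le\frac12K+C_2$. Since $K\le C_T<\infty$, we conclude that $K\le2C_2$. This is the first claim, and the second one follows from \eqref{eq:var-M}.

\subsection{Proof of Proposition~\ref{prop:1} and Theorem~\ref{th:1}}

We apply Proposition~\ref{prop:2} with $N=2$, $p_1=p_2=0$, $\Xi=((0,\xi),(0,\xi'))$, and
$$
a_0\,=\,\begin{pmatrix}\diag(1,A_0)&0\\0&P\end{pmatrix},\qquad b_0\,=\,\frac12\begin{pmatrix}0&Q^*\\Q&0\end{pmatrix},
$$
where the real matrices $P$ and $Q$ are chosen below. In each case the system has margin $\mu=\frac\lambda2$. The integral $\int e^{-2\gamma|x|}|\nabla_T\phi_T|^2$ has finite expectation, so it is finite almost surely. By the uniqueness in Lemma~\ref{lem:energy}, the field $F=(F_1,F_2)$ is real and satisfies almost surely
$$
F_1\,=\,(T^{-\frac12}\phi_T,\xi+\nabla\phi_T),\qquad X\,=\,F_2\cdot QF_1.
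$$

\step{1} Proof of Proposition~\ref{prop:1}.

\noindent Take $P=\Id$, so that $F_2=(0,\xi')$. The bound on $\expec{W^2}$ gives \eqref{eq:fourth}. For a unit vector $e\in\R^{1+d}$ let $Qh:=(e\cdot h)(0,\xi')$. Then $X=e\cdot F_1$, and we obtain \eqref{eq:linear}.

\step{2} Proof of Theorem~\ref{th:1} for finite $T$.

\noindent Take $P=\diag(1,A_0^*)$, so that $F_2=(T^{-\frac12}\phi_T',\xi'+\nabla\phi_T')$ almost surely. For $Q=\diag(1,A_0)$ we have $X=e_T$, which gives \eqref{eq:th1}. For $Q=\diag(0,A_0)$ we get the version without the zero-order term. Estimate \eqref{eq:th1L} follows because $|\eta_L|\lesssim L^{-d}\one_{B_L}$.

\step{3} The limit $T\uparrow\infty$.

\noindent Passing to the weak limit in \eqref{eq:weak} gives $\expec{\nabla\zeta\cdot A(\xi+\nabla\phi)}=0$ for all $\zeta\in\calH^1$. We take $\zeta=\phi_T$ and pass to the limit once more:
\begin{equation}\label{eq:orth}
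\expec{\nabla\zeta\cdot A(\xi+\nabla\phi)}\,=\,\expec{\nabla\phi\cdot A(\xi+\nabla\phi)}\,=\,0.
\end{equation}
By \eqref{eq:orth} and \eqref{eq:weak} with $\zeta=\phi_T$,
$$
\lambda\expec{|\nabla\phi_T-\nabla\phi|^2}\,\le\,\expec{(\nabla\phi_T-\nabla\phi)\cdot A(\xi+\nabla\phi_T)}\,\le\,-\expec{\nabla\phi\cdot A(\xi+\nabla\phi_T)}\,\to\,0.
$$
The same holds for $\nabla\phi_T'$. Hence $\int\eta(\xi'+\nabla\phi_T')\cdot A(\xi+\nabla\phi_T)$ converges in $L^1(\Omega)$ to $\int\eta(\xi'+\nabla\phi')\cdot A(\xi+\nabla\phi)$, and the variance bound passes to the limit by Fatou's lemma.

\subsection{Proof of Corollary~\ref{cor:1} and Theorem~\ref{th:2}}

We first restate \eqref{eq:linear} in Fourier space. The dyadic comparison in Step~3 is in the spirit of \cite{GO2}, and the identity of Step~4 is the one used in \cite{GO}.

\step{1} The spectral measure of $\phi_T$.

\noindent By Stone's theorem there is a projection-valued measure $\Pi$ on $\R^d$ such that $\zeta\circ\tau_y=\int e^{-ik\cdot y}\Pi(dk)\zeta$ for all $\zeta\in L^2(\Omega,\C)$. Define
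$$
\sigma(dk)\,:=\,(T^{-1}+|k|^2)\expec{|\Pi(dk)\phi_T|^2}.
$$
The total mass of $\sigma$ is $\expec{|\nabla_T\phi_T|^2}\lesssim1$. Since $\nabla_T\phi_T$ is centered, \eqref{eq:linear} applied to the real and imaginary parts of $\eta\in C_c^\infty(\R^d,\C)$ yields
$$
\int|\hat\eta|^2d\sigma\,=\,\expec{\Big|\int\eta\,\nabla_T\phi_T\Big|^2}\,\lesssim\,\int|\hat\eta|^2dk.
$$
By density this holds for all Schwartz functions, so that $\sigma(dk)\lesssim dk$. We use this bound for $|k|\le1$ and the total mass for $|k|>1$. For $m=1,2$ we obtain
\begin{equation}\label{eq:J}
J_m\,:=\,\int\frac{\sigma(dk)}{(T^{-1}+|k|^2)^m}\,\lesssim\,1+\int_0^1\frac{s^{d-1}\,ds}{(T^{-1}+s^2)^m}.
\end{equation}

\step{2} Proof of Corollary~\ref{cor:1}.

\noindent The bounds on $\expec{\phi_T^2}=J_1$ follow from \eqref{eq:J}. For $d>2$ the family $(\phi_T)_{T\ge2}$ is thus bounded in $\calH^1$, and a weak limit point as $T\uparrow\infty$ has the required properties. Two such correctors have the same gradient by Section~\ref{sec:frame}. Their difference is then shift-invariant and centered, and it vanishes by ergodicity.

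\step{3} Proof of $\expec{|\nabla\phi_T-\nabla\phi|^2}\lesssim r_d(T)$.

\noindent Let $w:=\phi_{2T}-\phi_T$. We subtract the equations \eqref{eq:weak} for $2T$ and $T$, with $\zeta=w$:
$$
\expec{(2T)^{-1}w^2+\nabla w\cdot A\nabla w}\,=\,(2T)^{-1}\expec{w\phi_T}.
$$
The Cauchy-Schwarz inequality in the spectral representation, with weight $T^{-1}+|k|^2$, gives $|\expec{w\phi_T}|\le\expec{|\nabla_Tw|^2}^{\frac12}J_2^{\frac12}$. By \eqref{eq:J} we therefore have
$$
\expec{|\nabla\phi_{2T}-\nabla\phi_T|^2}\,\le\,\expec{|\nabla_Tw|^2}\,\lesssim\,T^{-2}J_2\,\lesssim\,r_d(T).
$$
The claim follows from the triangle inequality, since $\sum_{n\ge0}r_d(2^nT)^{\frac12}\lesssim r_d(T)^{\frac12}$.

\step{4} Conclusion.

\noindent The fields $\nabla\phi_T-\nabla\phi$ and $\nabla\phi_T'-\nabla\phi'$ are limits of gradients of elements of $\calH^1$. By \eqref{eq:orth} and its adjoint version, they are orthogonal to $A(\xi+\nabla\phi)$ and to $A^*(\xi'+\nabla\phi')$. Expanding the definition of $A_T$ thus leaves
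$$
\xi'\cdot(A_T-A_\ho)\xi\,=\,\expec{(\nabla\phi_T'-\nabla\phi')\cdot A(\nabla\phi_T-\nabla\phi)}.
$$
The law of $A^*$ is also stationary and satisfies (SG), so Step~3 applies to both factors. This proves \eqref{eq:th2}.

\section{Proof of the spectral gap estimate for plane waves}

\noindent We prove Lemma~\ref{lem:SG} in two steps. For $S\ge1$ and $k\in\R^d$, consider the centered random variable
$$
Z_k\,:=\,\int_{B_S}e^{ik\cdot x}\big(X(x)-\expec{X}\big)dx.
$$

\step{1} Application of (SG): Proof that as $S\uparrow\infty$,
\begin{equation}\label{eq:Z}
\sup_k\expec{|Z_k|^2}\,\le\,\frac{16}\rho\,|B_S|\,\sup_k\expec{Y_k^2}+O(S^{d-1}),
\end{equation}
where the last term depends on $d,\rho,\e$, and $C_0$.

Let $\tilde A$ agree with $A$ outside $B(z)$. We write
$$
\tilde Z_k-Z_k\,=\,\one_{B_S}(z)\int e^{ik\cdot x}(\tilde X-X)dx+\int\big(\one_{B_S}(x)-\one_{B_S}(z)\big)e^{ik\cdot x}(\tilde X-X)dx.
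$$
The last integrand vanishes unless $|x-z|\ge\mathrm{dist}(z,\partial B_S)$. The two assumptions thus give
$$
|\tilde Z_k-Z_k|\,\le\,\one_{B_S}(z)Y_k(\tau_zA)+C_0e^{-\e\,\mathrm{dist}(z,\partial B_S)}.
$$
The RHS does not depend on $\tilde A$. Twice the RHS therefore bounds the oscillations of the real and imaginary parts of $Z_k$. We apply (SG) to both parts and use stationarity. Since $\int e^{-2\e\,\mathrm{dist}(z,\partial B_S)}dz=O(S^{d-1})$, this yields \eqref{eq:Z}.

\step{2} Plancherel's identity.

\noindent Let $\eta$ be supported in $B_L$, let $S>L$, and set
$$
f(y)\,:=\,\int_{B_S}\eta(x-y)\big(X(x)-\expec{X}\big)dx.
$$
Then $\int e^{ik\cdot y}f(y)dy=\hat\eta(k)Z_k$. For $y\in B_{S-L}$, stationarity gives $\expec{f(y)^2}=\var{\int\eta X}$. Hence
$$
|B_{S-L}|\,\var{\int\eta X}\,\le\,\expec{\int f^2}\,=\,\frac1{(2\pi)^d}\int|\hat\eta(k)|^2\expec{|Z_k|^2}dk\,\le\,\sup_k\expec{|Z_k|^2}\int\eta^2.
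$$
We insert \eqref{eq:Z}, divide by $|B_S|$, and let $S\uparrow\infty$.

\section{Proof of the sensitivity estimate}

\noindent We prove Lemma~\ref{lem:sens} in three steps, using the notation of Definition~\ref{def:twist}.

\step{1} The doubled system.

\noindent Given $k\in\R^d$, consider the system of size $2N$ with the data
$$
(p_1,\dots,p_N,\,p_1+k,\dots,p_N+k),\qquad(\Xi,0),\qquad\begin{pmatrix}a_0&0\\\frac\mu2b_0&a_0^*\end{pmatrix}.
$$
Its unitary maps are $\diag(U(x),e^{ik\cdot x}U(x))$, and they fix $(\Xi,0)$. Its matrix differs from $\diag(a_0,a_0^*)$ by a matrix of norm at most $\frac\mu2$. It is therefore a twisted system with margin $\frac\mu2$. Its coefficient field is
$$
\begin{pmatrix}a(x)&0\\\frac\mu2e^{ik\cdot x}b(x)&a^*(x)\end{pmatrix}.
$$
The first $N$ equations are those of the original system. By uniqueness, the field of the doubled system is $(F,\nabla_Tv)$, where $v$ solves the dual problem
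\begin{equation}\label{eq:dual}
\nabla_T^*\big(a^*\nabla_Tv+\tfrac\mu2e^{ik\cdot x}bF\big)\,=\,0.
\end{equation}
Its local energy is $W_k(z)=W(z)+\int_{B(z)}|\nabla_Tv|^2$, and $W_k\le C_T$ by \eqref{eq:basic}.

\step{2} The local and quadratic terms, and proof of \eqref{eq:tail}.

\noindent Let $\delta F:=\tilde F-F=\nabla_T(\tilde u-u)$. The difference of the fluxes satisfies
\begin{equation}\label{eq:diff}
\nabla_T^*(\tilde a\tilde F-aF)\,=\,0,\qquad\tilde a\tilde F-aF\,=\,\tilde a\,\delta F+(\tilde a-a)F\,=\,a\,\delta F+(\tilde a-a)\tilde F.
\end{equation}
Note that $\tilde a-a$ and $\tilde b-b$ vanish outside $B(z)$. We apply Lemma~\ref{lem:energy} with the coefficients $\tilde a$ and $g=(\tilde a-a)F$. The weights $\omega=1$ and $\omega=e^{\gamma|x-z|}$ give
\begin{equation}\label{eq:dF}
\int|\delta F|^2+\int_{B(z)}|\tilde F|^2\,\lesssim\,W(z),\qquad\int e^{2\gamma|x-z|}|\delta F|^2dx\,\le\,C_T.
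\end{equation}
Since $W_k\le C_T$ everywhere, $\int e^{-\gamma|x-z|}(|F|^2+|\nabla_Tv|^2)dx\le C_T$. Together with \eqref{eq:dF} and the Cauchy-Schwarz inequality, this yields
\begin{equation}\label{eq:integrable}
\int e^{\frac\gamma2|x-z|}|\delta F|\big(|F|+|\nabla_Tv|\big)dx\,\le\,C_T.
\end{equation}
Because $b$ is Hermitian,
\begin{equation}\label{eq:dX}
\tilde X-X\,=\,\overline{\tilde F}\cdot(\tilde b-b)\tilde F+\overline{\delta F}\cdot b\,\delta F+2\,\re\overline{\delta F}\cdot bF.
\end{equation}
Estimate \eqref{eq:tail} follows from \eqref{eq:dF}--\eqref{eq:dX}. By \eqref{eq:dF}, the first two terms on the RHS of \eqref{eq:dX} have $L^1(\R^d)$-norm $\lesssim W(z)\le W_k(z)$. As $\mu\le1$, their contribution satisfies \eqref{eq:sens}.

\step{3} The linear term, and proof of \eqref{eq:sens}.

\noindent The last term of \eqref{eq:dX} contributes $I(k)+\overline{I(-k)}$ to the integral in \eqref{eq:sens}, where
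$$
I(k)\,:=\,\int e^{ik\cdot x}\,\overline{\delta F}\cdot bF\,dx.
$$
We test \eqref{eq:dual} with $\tilde u-u$, and then \eqref{eq:diff} with $v$. Both test functions are admissible in \eqref{eq:test} thanks to \eqref{eq:integrable}. We obtain
$$
\tfrac\mu2I(k)\,=\,-\int\overline{a\,\delta F}\cdot\nabla_Tv\,=\,\int_{B(z)}\overline{(\tilde a-a)\tilde F}\cdot\nabla_Tv.
$$
By \eqref{eq:dF}, this implies
$$
\mu|I(k)|\,\lesssim\,W(z)^{\frac12}\Big(\int_{B(z)}|\nabla_Tv|^2\Big)^{\frac12}\,\le\,W_k(z).
$$
The same bound for $-k$ completes the proof of \eqref{eq:sens}.

\appendix

\section{Proofs of the other auxiliary lemmas}

\noindent These arguments are standard, and scalar versions of the first two appear in \cite{GO}. We include them to show that the constants do not depend on $N$.

\subsection{Proof of Lemma~\ref{lem:energy}}

Let $u$ be a solution in the stated class, and assume first that $\omega e^{\gamma|x|}$ is bounded. By the choice of $\gamma$,
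$$
|\nabla_T(\omega^2u)-\omega^2\nabla_Tu|\,\le\,2\gamma\omega^2|u|\,\le\,\tfrac\lambda8\omega^2|\nabla_Tu|.
$$
Hence $\zeta=\omega^2u$ is admissible in \eqref{eq:test}, and \eqref{eq:ell} gives
$$
\frac\lambda2\int\omega^2|\nabla_Tu|^2\,\le\,\frac\lambda4\int\omega^2|\nabla_Tu|^2+2\int\omega^2|\nabla_Tu||g|.
$$
This implies \eqref{eq:energy}. For a general weight, apply this to $\min\{\omega,ne^{-\gamma|x|}\}$ and let $n\uparrow\infty$. Uniqueness follows from \eqref{eq:energy}. For existence, let $u^{(n)}\in H^1(\R^d,\C^N)$ be the Lax-Milgram solution for the datum $g\one_{B_n}$. By \eqref{eq:energy}, $e^{-\gamma|x|}\nabla_Tu^{(n)}$ is a Cauchy sequence in $L^2$, and its limit provides the solution.

\subsection{Proof of Lemma~\ref{lem:hole}}

We may take $z=0$. Set $\mathcal E(r):=\int_{B_r}|F|^2$. Let $0\le\chi\le1$ be a cut-off function for $B_r$ in $B_{2r}$ with $|\nabla\chi|\le2/r$, and let $c\in\C^N$ be the mean of $u$ on $B_{2r}\setminus B_r$. Then
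$$
\nabla_T\big(\chi^2(u-c)\big)\,=\,\chi^2F-\chi G,\qquad G\,:=\,\chi\Xi+\big(T^{-\frac12}\chi c_n,\,-2(u_n-c_n)\nabla\chi\big)_{n=1,\dots,N}.
$$
Testing the equation with $\chi^2(u-c)$ gives $\frac\lambda2\int\chi^2|F|^2\le2\int\chi|F||G|$, so that $\mathcal E(r)\lesssim\int|G|^2$. We apply Jensen's and Poincar\'e's inequalities on the annulus, which is connected since $d\ge2$, to each component of $u$:
$$
\mathcal E(r)\,\lesssim\,r^d+\int_{B_{2r}\setminus B_r}|\nabla_Tu|^2\,\lesssim\,r^d+\mathcal E(2r)-\mathcal E(r).
$$
Moving the last term to the LHS, we get $\mathcal E(r)\le2^{-\alpha}\mathcal E(2r)+r^d$ for some $\alpha=\alpha(d,\lambda)>0$. By iteration, $\mathcal E(1)\le2^{-j\alpha}\mathcal E(2^j)+2^{jd}$ for all integers $j\ge0$. It remains to choose $j$ with $2^j\le R<2^{j+1}$.

\subsection{Proof of Lemma~\ref{lem:basic}}

We start with measurability. For any $A,\tilde A\in\Omega$, the identity \eqref{eq:diff} and Lemma~\ref{lem:energy} give
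$$
\int e^{-2\gamma|x|}|\tilde F-F|^2\,\lesssim\,\int e^{-2\gamma|x|}|\tilde a-a|^2|F|^2.
$$
By dominated convergence, $F\in L^2_\loc$ and $X\in L^1_\loc$ thus depend continuously on $A\in L^2_\loc$. The space $L^2_\loc$ is separable, so its Borel sets are generated by the integrals against test functions. Hence $F$ and $X$ are $\calF$-measurable.

Next, $a(x+y;A)=U(y)a(x;\tau_yA)U(y)^{-1}$, and the same holds for $b$. The constant map $U(y)$ fixes $\Xi$. It multiplies each of the $N$ components by a phase, and so commutes with $\nabla_T$. Uniqueness in Lemma~\ref{lem:energy} yields $F(\cdot+y;A)=U(y)F(\cdot;\tau_yA)$. Since $U(y)$ is unitary, $X(\cdot+y;A)=X(\cdot;\tau_yA)$.

Finally, \eqref{eq:energy} with $g=a\Xi$ and $\omega=e^{-\gamma|x-z|}$ gives, for all $z$ and $A$,
$$
\int e^{-2\gamma|x-z|}|F|^2dx\,\lesssim\,\int e^{-2\gamma|x-z|}dx.
$$
This implies $W(z)\le C_T$. Taking the expectation and using the stationarity of $|F|^2$, we also obtain $\expec{|F|^2}\lesssim1$.

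\begin{thebibliography}{99}

\bibitem{BO} P.~Bella and F.~Otto. Corrector estimates for elliptic systems with random periodic coefficients. \emph{Multiscale Model. Simul.} 14 (2016). arXiv:1409.5271.

\bibitem{CGQ} N.~Clozeau, A.~Gloria, and S.~Qi. Quantitative homogenization for log-normal coefficients. arXiv:2403.00168.

\bibitem{CN} J.~G. Conlon and A.~Naddaf. On homogenization of elliptic equations with random coefficients. \emph{Electron. J. Probab.} 5 (2000), paper no.~9.

\bibitem{FN} J.~Fischer and S.~Neukamm. Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems. \emph{Arch. Ration. Mech. Anal.} 242 (2021). arXiv:1908.02273.

\bibitem{GG} M.~Giaquinta and E.~Giusti. On the regularity of the minima of variational integrals. \emph{Acta Math.} 148 (1982), 31--46.

\bibitem{GNO} A.~Gloria, S.~Neukamm, and F.~Otto. A regularity theory for random elliptic operators. \emph{Milan J. Math.} 88 (2020). arXiv:1409.2678.

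\bibitem{GO1} A.~Gloria and F.~Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. \emph{Ann. Probab.} 39 (2011), 779--856.

\bibitem{GO2} A.~Gloria and F.~Otto. An optimal error estimate in stochastic homogenization of discrete elliptic equations. \emph{Ann. Appl. Probab.} 22 (2012), 1--28.

\bibitem{GOper} A.~Gloria and F.~Otto. Quantitative estimates on the periodic approximation of the corrector in stochastic homogenization. \emph{ESAIM Proc. Surveys} 48 (2015), 80--97.

\bibitem{GO} A.~Gloria and F.~Otto. Quantitative results on the corrector equation in stochastic homogenization. \emph{J. Eur. Math. Soc.} 19 (2017), 3489--3548. Statements are numbered as in arXiv:1409.0801.

\bibitem{GQ} A.~Gloria and S.~Qi. Moment bounds on correctors for the degenerate random conductance model. arXiv:2605.20115.

\bibitem{JO} M.~Josien and F.~Otto. The annealed Calder\'on-Zygmund estimate as convenient tool in quantitative stochastic homogenization. \emph{J. Funct. Anal.} 283 (2022). arXiv:2005.08811.

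\bibitem{K} S.~M. Kozlov. The averaging of random operators. \emph{Mat. Sb.} 109(151) (1979), 188--202.

\bibitem{NS} A.~Naddaf and T.~Spencer. Estimates on the variance of some homogenization problems. Unpublished preprint, 1998.

\bibitem{PV} G.~C. Papanicolaou and S.~R.~S. Varadhan. Boundary value problems with rapidly oscillating random coefficients. In \emph{Random fields (Esztergom, 1979)}, Colloq. Math. Soc. J\'anos Bolyai 27, North-Holland, 1981, 835--873.

\bibitem{W} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.} 5 (1971), 299--308.

\end{thebibliography}

\end{document}
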